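\documentclass[12pt]{article}

\usepackage[top=1.3in, bottom=1.3in, left=1.2in, right=1.2in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lm}{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathcal R}

\begin{document}
\title{A short proof of the Dudko--Grigorchuk theorem on spectra of Koopman, groupoid and quasi-regular representations.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}
Spectra of operators arising from unitary representations say a great deal about a group and its actions. They detect amenability and property $(T)$, and they govern random walks on Cayley and Schreier graphs. It is therefore useful to know when a spectrum computed in one representation can be carried over to another.

A measure class preserving action of a countable group $G$ on a probability space $(X,\mu)$ can be linearized in three ways. Functions on $X$ give the Koopman representation $\kappa$. Functions on a single orbit $Gx$ give the quasi-regular representation $\rho_x$. Functions on the orbit equivalence relation give the groupoid representation $\pi$. If $\mu$ is invariant, then $\kappa$ also has a subrepresentation $\kappa_0$ on the functions of integral zero.

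For a unitary representation $U$ and $m\in\mathbb C[G]$ put $U(m)=\sum_g m(g)U(g)$, and let $\sigma(U(m))$ be the spectrum of this operator. The purpose of this note is to give a short and elementary proof of the main theorem of \cite{DG}.

\begin{Th}[Dudko--Grigorchuk]\label{ThMain}
Let a countable group $G$ act ergodically on a standard probability space $(X,\mu)$, preserving the class of $\mu$. There is a set $X_0\subset X$ of full measure such that the following hold for every $m\in\mathbb C[G]$.\\
$1)$ $\sigma(\kappa(m))\supset\sigma(\rho_x(m))=\sigma(\pi(m))$ for all $x\in X_0$.\\
$2)$ If $\mu$ is invariant and has no atoms, then $\sigma(\kappa_0(m))\supset\sigma(\pi(m))$.\\
$3)$ If the action is hyperfinite, then $\sigma(\kappa(m))=\sigma(\pi(m))$.
\end{Th}

In the language of weak containment, the three parts say that $\kappa\succ\rho_x\sim\pi$, that $\kappa_0\succ\pi$, and that $\kappa\sim\pi$, respectively.

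The proof in \cite{DG} has three separate stages. The first compares $\rho_x$ with $\pi$ through local isomorphisms of orbital graphs and a theorem on spectra of direct integrals. The second builds an approximate embedding of a finite piece of $l^2(Gx)$ into $L^2(X,\mu)$, which requires discretizing Radon--Nikodym derivatives and, for $\kappa_0$, a further perturbation. The third generates the orbit relation by one transformation and applies the nonsingular Rokhlin lemma.

Our simplification is to reproduce only the cyclic vector $\delta_x$, and not a piece of the orbit. Its matrix coefficient is the indicator function of the stabilizer of $x$. On any finite subset of $G$, this function is \emph{exactly} the matrix coefficient of \emph{every} unit vector in $L^2(X,\mu)$ supported on a suitable set $B$. Hence there is nothing to estimate, and we are free to take the vector of integral zero. The same set $B$ provides such vectors for $\pi$ and for almost every $\rho_y$, so a single argument replaces the first two stages. The third stage is replaced by one formula and dominated convergence. We use only basic measure theory and the fact that a Hilbert space operator is invertible exactly when it and its adjoint are bounded below.

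\section{Preliminaries.}
After discarding an invariant null set we may assume that $X$ is a Borel subset of $[0,1]$ and that $G$ acts by Borel automorphisms.

\subsection{Koopman and quasi-regular representations.}
Let $r_g$ be the density of the measure $g_*\mu:E\mapsto\mu(g^{-1}E)$ with respect to $\mu$. The representations $\kappa$ in $L^2(X,\mu)$ and $\rho_x$ in $l^2(Gx)$ are given by
$$(\kappa(g)f)(t)=\sqrt{r_g(t)}\,f(g^{-1}t),\qquad \rho_x(g)\delta_t=\delta_{gt}.$$
The vector $\delta_x$ is cyclic for $\rho_x$, that is, its translates span a dense subspace.

\subsection{The groupoid representation.}
The orbit equivalence relation $\R=\{(gy,y):g\in G,\ y\in X\}$ carries two $\sigma$-finite measures (see \cite{FM}):
$$\int\Phi\dd\nu_r=\int_X\sum_{x\in Gy}\Phi(x,y)\dd\mu(y),\qquad
\int\Phi\dd\nu_l=\int_X\sum_{y\in Gx}\Phi(x,y)\dd\mu(x).$$
Let $G$ act on $\R$ by $g(x,y)=(gx,y)$. Directly from these formulas, $g_*\nu_r=\nu_r$ and $g_*\nu_l=r_g(x)\nu_l$. The groupoid representation acts in $L^2(\R,\nu_r)$ by
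$$(\pi(g)\xi)(x,y)=\xi(g^{-1}x,y).$$

For part $3)$ we use its other standard model, which acts in $L^2(\R,\nu_l)$ by
$$(\tilde\pi(g)\xi)(x,y)=\sqrt{r_g(x)}\,\xi(g^{-1}x,y).$$
Let us check that the two models are unitarily equivalent. The set $\{(gy,y):y\in E\}$ has $\nu_r$-measure $\mu(E)$ and $\nu_l$-measure $\mu(gE)$. Since $G$ is countable, $\nu_r$ and $\nu_l$ have the same null sets, so $\nu_r=w\nu_l$ with $0<w<\infty$. Applying $g_*$ gives $w(x,y)=r_g(x)w(g^{-1}x,y)$ almost everywhere. Thus the unitary operator $\xi\mapsto\sqrt w\,\xi$ carries $\pi$ to $\tilde\pi$.

The action is \emph{hyperfinite} if there are Borel equivalence relations $\R_1\subset\R_2\subset\ldots\subset\R$ whose classes $[x]_n$ are finite and satisfy $\bigcup_n[x]_n=Gx$ for almost all $x$.

\subsection{Weak containment and spectra.}
For a bounded operator $A$ put $\ell(A)=\inf_{\|v\|=1}\|Av\|$. For unitary representations $U,V$ of $G$ we write
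$$U\prec V\quad\text{if}\quad \ell(U(m))\geqslant\ell(V(m))\ \text{ for all }m\in\mathbb C[G],$$
and we write $U\sim V$ if also $V\prec U$. The relation $\prec$ is clearly transitive. The next two lemmas are standard (compare \cite{BHV}, Appendix F).

\begin{Lm}\label{LmSpec}
If $U\prec V$, then $\sigma(U(m))\subset\sigma(V(m))$ for all $m\in\mathbb C[G]$.
\end{Lm}
\begin{proof}
An operator $A$ is invertible if and only if $\ell(A)>0$ and $\ell(A^*)>0$. Let $z\in\mathbb C$, $b=m-ze$ and $b^*(g)=\overline{b(g^{-1})}$. If $V(b)$ is invertible, then $\ell(U(b))\geqslant\ell(V(b))>0$ and $\ell(U(b^*))\geqslant\ell(V(b^*))>0$, so $U(b)$ is invertible.
\end{proof}

Say that a vector $\xi$ of $U$ is \emph{approximable in $V$} if there are vectors $\xi_n$ of $V$ with $(V(g)\xi_n,\xi_n)\to(U(g)\xi,\xi)$ for each $g\in G$.

\begin{Lm}\label{LmCoef}
If a cyclic vector of $U$ is approximable in $V$, or if every vector of $U$ is, then $U\prec V$.
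\end{Lm}
\begin{proof}
Let $\xi$ and $\xi_n$ be as above. For each $b\in\mathbb C[G]$ we have
$$\|V(b)\xi_n\|^2=(V(b^*b)\xi_n,\xi_n)\longrightarrow\|U(b)\xi\|^2.$$
Passing to the limit in $\|V(mb)\xi_n\|\geqslant\ell(V(m))\|V(b)\xi_n\|$, we get $\|U(m)v\|\geqslant\ell(V(m))\|v\|$ for $v=U(b)\xi$. Under either hypothesis such vectors $v$ are dense.
\end{proof}

Although the proof does not need this, $\prec$ is the usual weak containment. Indeed, Lemma \ref{LmSpec} applied to $m^*m$ gives $\|U(m)\|\leqslant\|V(m)\|$, so $V(g)\mapsto U(g)$ extends to a homomorphism of the generated $C^*$-algebras. Conversely, such a homomorphism preserves the inequalities $V(m)^*V(m)\geqslant c\,\mathrm I$.

We end this section with earlier work and the sources of our ingredients. For actions on rooted trees, the spectra of $\kappa$ and $\rho_x$ were compared by Bartholdi and Grigorchuk \cite{BG}. As reported in \cite{PP}, Shalom independently stated, without proof, that $\rho_x\prec\kappa_0$ for almost all $x$ when $\mu$ is invariant and non-atomic. Caprace, Kalantar and Monod (\cite{CKM}, Theorems F and G) proved related weak containments for locally compact groups, under additional assumptions on the stabilizers or on the action.

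Localizing on a small set which each of finitely many group elements either fixes or moves off itself is not a new idea. Our Lemma \ref{LmSet} condenses Proposition 4 and Lemmas 2 and 3 of \cite{DG}, the first of which is adapted from \cite{Gr}. Topological counterparts of this localization appear in \cite{CKM} and in the work of Kalantar and Scarparo on germinal representations \cite{KS}. Proposition \ref{PropHyp} uses the classical device of multiplying a function by an almost invariant field of unit vectors. This device is familiar from Kuhn's theorem on amenable actions \cite{Kuhn} and its extensions \cite{AD}, \cite{DI}. None of the results of these papers is used below.

\section{Proof of Theorem \ref{ThMain}.}
The theorem will follow from Propositions \ref{PropMain}, \ref{PropPi} and \ref{PropHyp}.

\subsection{Weak containment of quasi-regular representations.}
\begin{Prop}\label{PropMain}
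There is a set $X_0$ of full measure such that for all $x,y\in X_0$
$$\rho_x\prec\kappa,\qquad\rho_x\prec\pi,\qquad\rho_x\prec\rho_y.$$
If $\mu$ is invariant and has no atoms, then also $\rho_x\prec\kappa_0$.
\end{Prop}
The set $X_0$ is supplied by the following lemma.

\begin{Lm}\label{LmSet}
There is a set $X_0$ of full measure with the following property. For every $x\in X_0$ and every finite $F\subset G$ there is a Borel set $B$ of positive measure which meets the orbit of each point of $X_0$ and such that, for $g\in F$,
$$g\text{ fixes }B\text{ pointwise if }gx=x,\qquad gB\cap B=\varnothing\text{ if }gx\neq x.$$
\end{Lm}
\begin{proof}
Consider the countably many Borel sets
$$B(I,S,T)=\{t\in X\cap I:\ gt=t\text{ for all }g\in S,\ \ gt\notin I\text{ for all }g\in T\},$$
where $I\subset\mathbb R$ is an open interval with rational endpoints and $S,T\subset G$ are finite. For each such set $B$, remove from $X$ the set $B$ if $\mu(B)=0$, and the set $X\setminus GB$ if $\mu(B)>0$. The latter is null by ergodicity, so the remaining set $X_0$ has full measure.

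Given $x\in X_0$ and $F$, put $S=\{g\in F:gx=x\}$ and $T=F\setminus S$. Choose $I$ containing $x$ but none of the points $gx$, $g\in T$. Then $B=B(I,S,T)$ contains $x$, so it was not removed. Hence $\mu(B)>0$ and $X_0\subset GB$. Elements of $S$ fix $B$ pointwise, and elements of $T$ move $B\subset I$ off $I$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{PropMain}}]
Fix $x,y\in X_0$ and a finite set $F\subset G$, and take $B$ from Lemma \ref{LmSet}. For each of the four representations $V$ in the statement, choose a unit vector $\xi$ as follows:
\begin{itemize}
\item for $V=\kappa$, any unit vector supported on $B$;
\item for $V=\kappa_0$, any unit vector supported on $B$ with integral zero (one exists because $\mu$ has no atoms);
\item for $V=\pi$, the normalized indicator function of $\{(t,t):t\in B\}$;
\item for $V=\rho_y$, the vector $\delta_t$ with $t\in B\cap Gy$.
\end{itemize}
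Let $g\in F$. If $gx\neq x$, then $gB\cap B=\varnothing$, so $\xi$ and $V(g)\xi$ have disjoint supports. If $gx=x$, then $g$ fixes $B$ pointwise, so $V(g)\xi=\xi$. (For $\kappa$, note that $g^{-1}E=E$ for all $E\subset B$, whence $r_g=1$ almost everywhere on $B$.) In both cases
$$(V(g)\xi,\xi)=(\rho_x(g)\delta_x,\delta_x).$$
Letting $F$ increase to $G$, we see that the cyclic vector $\delta_x$ is approximable in $V$. By Lemma \ref{LmCoef}, $\rho_x\prec V$.
\end{proof}

\subsection{Equivalence of groupoid and quasi-regular representations.}
\begin{Prop}\label{PropPi}
For every $x\in X_0$ one has $\pi\sim\rho_x$.
\end{Prop}
\begin{proof}
By Proposition \ref{PropMain}, $\rho_x\prec\pi$, and $\rho_y\prec\rho_x$ for all $y\in X_0$. For $\xi\in L^2(\R,\nu_r)$ put $\xi_y=\xi(\cdot,y)$, which lies in $l^2(Gy)$ for almost all $y$. Then
$$\|\pi(m)\xi\|^2=\int_X\|\rho_y(m)\xi_y\|^2\dd\mu(y)\geqslant\ell(\rho_x(m))^2\int_X\|\xi_y\|^2\dd\mu(y)=\ell(\rho_x(m))^2\|\xi\|^2.$$
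Thus $\pi\prec\rho_x$.
\end{proof}

\subsection{The Koopman representation of a hyperfinite action.}
\begin{Prop}\label{PropHyp}
If the action is hyperfinite, then $\kappa\prec\pi$.
\end{Prop}
\begin{proof}
Given $f\in L^2(X,\mu)$, define $\xi_n\in L^2(\R,\nu_l)$ by
$$\xi_n(x,y)=\frac{f(x)}{\sqrt{|[x]_n|}}\ \text{ if }y\in[x]_n,\qquad \xi_n(x,y)=0\ \text{ otherwise}.$$
The classes $[g^{-1}x]_n$ and $[x]_n$ are equal or disjoint. Hence $\sum_y\xi_n(g^{-1}x,y)\overline{\xi_n(x,y)}$ equals $f(g^{-1}x)\overline{f(x)}$ if $g^{-1}x\in[x]_n$, and equals $0$ otherwise. Therefore
$$(\tilde\pi(g)\xi_n,\xi_n)=\int_{\{x:\ g^{-1}x\in[x]_n\}}(\kappa(g)f)\,\overline f\dd\mu.$$
The domains of integration increase to a set of full measure, so by dominated convergence the right-hand side tends to $(\kappa(g)f,f)$. Thus every vector of $\kappa$ is approximable in $\tilde\pi\cong\pi$, and Lemma \ref{LmCoef} applies.
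\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{ThMain}}]
Let $x\in X_0$. Propositions \ref{PropMain} and \ref{PropPi} give $\pi\sim\rho_x\prec\kappa$, and under the hypothesis of part $2)$ they give $\pi\sim\rho_x\prec\kappa_0$. Under the hypothesis of part $3)$, Proposition \ref{PropHyp} adds $\kappa\prec\pi$. Lemma \ref{LmSpec} turns these relations into the asserted relations between spectra.
\end{proof}

\begin{Rem}
Ergodicity was used only to make $B$ meet almost every orbit. For a non-ergodic action, remove only the null sets $B$ in Lemma \ref{LmSet}. The proof of Proposition \ref{PropMain} still gives $\rho_y\prec\kappa$ for almost all $y$, and the computation in Proposition \ref{PropPi}, with $\kappa$ in place of $\rho_x$, gives $\pi\prec\kappa$. The same holds for $\kappa_0$ when $\mu$ is invariant and non-atomic, and Proposition \ref{PropHyp} is unaffected. So ergodicity is needed only for the equality $\sigma(\rho_x(m))=\sigma(\pi(m))$.
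\end{Rem}

\end{document}
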